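# Anti-Ramsey numbers of hypergraph paths and cycles in the optimal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the anti-Ramsey numbers of $r$-uniform linear paths, linear cycles, loose paths and loose cycles with $k$ edges for all $r\ge3$, $k\ge4$ and $n\ge Crk$, where $C$ is an absolute constant. We also find all extremal colourings. The range of $n$ is best possible up to the value of $C$. Previously these numbers were known for fixed $r,k$ and sufficiently large $n$.

## 1. Introduction

A *loose path* is a sequence of distinct $r$-sets, called edges, in which consecutive edges intersect and all other pairs are disjoint. A *loose cycle* is defined in the same way with a cyclic order. A loose path or cycle is *linear* if consecutive edges share exactly one vertex. Write $P_k$ and $C_k$ for the linear path and cycle with $k$ edges, and $\mathcal P_k$ and $\mathcal C_k$ for the corresponding loose families.

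A hypergraph is *rainbow* if its edges have distinct colours. The anti-Ramsey number $\operatorname{ar}(n,r,F)$ is one more than the largest number of colours in an edge-colouring of the complete $r$-graph $K_n^r$ with no rainbow copy of (a member of) $F$.

**Previous results.** Gu, Li and Shi [4] determined these four anti-Ramsey numbers under restrictions on $r$ and $k$. For odd cycles, for example, they required $k\ge11$ and $r\ge k+3$. Tang, Li and Yan [10] removed the restrictions in the linear case, and Li, Tang, Wang and Yan [9] did so in the loose case. To my knowledge these are the best previous results. In all of them $r$ and $k$ are fixed, and $n$ must exceed an unspecified $n_0(r,k)$.

For the related Turán problems, Keevash, Lifshitz, Long and Minzer [7] obtained results for $n\ge Crk$ when $r$ exceeds a large constant.

**The new result.** We determine the anti-Ramsey numbers in the optimal range of $n$, for every uniformity $r\geq3$. Both $r$ and $k$ may grow with $n$. For $F\in\{P_k,C_k,\mathcal P_k,\mathcal C_k\}$, put $a=\lfloor k/2\rfloor-1$ and

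$$
b=\begin{cases}
1&k\text{ even},\\
2&k\text{ odd},\ F\in\{\mathcal P_k,\mathcal C_k\},\\
\binom{n-a-2}{r-2}+1&k\text{ odd},\ F\in\{P_k,C_k\}.
\end{cases}
$$

Call a colouring *standard* if there is a set $L$ of $a$ vertices such that every edge meeting $L$ has a colour used nowhere else, and the edges avoiding $L$ are coloured as follows in the three respective cases:

- with one colour;
- arbitrarily with exactly two colours;
- with distinct colours on the edges containing a fixed pair, and one further colour on all the others.

**Theorem.** *There is an absolute constant $C$ such that, for all $r\ge3$, $k\ge4$, $n\ge Crk$ and $F\in\{P_k,C_k,\mathcal P_k,\mathcal C_k\}$,*

$$\operatorname{ar}(n,r,F)=\binom nr-\binom{n-a}r+b+1 .$$

*The extremal colourings are exactly the standard ones.*

The order $rk$ cannot be improved. If $n=r\lfloor k/2\rfloor-1$, then $K_n^r$ contains no copy of $F$, because $F$ contains $\lfloor k/2\rfloor$ disjoint edges. So all $\binom nr$ edges may have different colours. Since $n-a\ge r+1$, we have $\binom{n-a}r>b$, and the formula fails. We do not compute a value of $C$.

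**Method.** As in [4, 9, 10], we find a set $L$ of vertices of nearly full degree and compare the edges missing at $L$ with the edges outside $L$. Two difficulties arise in our range. When $k$ grows, the error in an approximate structure theorem can exceed the degree of a vertex. When $r\gg\sqrt n$, almost every edge meets any given edge, so greedy embedding fails.

We handle these by reserving a random half of the vertices for the edges through $L$. An entropy inequality bounds the probability that this half is unusable in terms of the number of missing edges. A robust version of Wilson's eigenvalue bound then gives the exact answer.

## 2. Density lemmas

For $H\subseteq\binom\Omega h$, let $\mu(H)=|H|/\binom{|\Omega|}h$ be its density. For $R\subseteq\Omega$, the induced family $H[R]$ has ground set $R$. The link $H(T)=\{e\setminus T:T\subseteq e\in H\}$ has ground set $\Omega\setminus T$, and its density is denoted by $\mu_T(H)$. In this section $|\Omega|=u$.

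**Lemma 1.** *Let $Z\subseteq\Omega$. If $H_1,\dots,H_q\subseteq\binom\Omega h$ all have density greater than $(q+|Z|)h/u$, then there are pairwise disjoint sets $e_i\in H_i$ avoiding $Z$.*

*Proof.* After deleting the sets that meet $Z$, every density exceeds $qh/u$. Huang, Loh and Sudakov [6, Lemma 3.1] proved that pairwise disjoint representatives exist whenever $u\ge qh$ and every family has more than $(q-1)\binom{u-1}{h-1}$ members. ∎

To apply Lemma 1 to a family on $\Omega\setminus T$, we regard it as a family on $\Omega$. This multiplies its density by at least $1-|T|h/u$, which will always be at least $1/2$.

### Random subsets

Let $D(\theta\|\beta)=\theta\log\frac\theta\beta+(1-\theta)\log\frac{1-\theta}{1-\beta}$. The entropy contraction in the next proof is a special case of one due to Cryan, Guo and Mousa [1].

**Lemma 2.** *Let $H\subseteq\binom\Omega h$ have density $\beta$, and let $R$ be a uniformly random $w$-subset of $\Omega$, where $w\ge h\ge1$. For $\theta\ge\beta$,*

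$$\Pr[\mu(H[R])\ge\theta]\le e^{-(w/h)D(\theta\|\beta)}.$$

*For $\theta\le\beta$, the same bound holds for $\Pr[\mu(H[R])\le\theta]$.*

*Proof.* Suppose the event has probability $\sigma>0$. Condition on it, and list $R$ in random order as $X_1,\dots,X_w$. Put

$$\Delta_i=\log(u-i+1)-\operatorname{Ent}(X_i\mid X_1,\dots,X_{i-1}),$$

where $\operatorname{Ent}$ is Shannon entropy.

Given $X_1,\dots,X_{i-1}$, the variables $X_i$ and $X_{i+1}$ are distinct and have the same law $\pi$ on $u-i+1$ points. Their mutual information is therefore at least

$$-\log\Big(1-\sum_x\pi(x)^2\Big)\ge\log\frac{u-i+1}{u-i}.$$

Hence $\Delta_{i+1}\ge\Delta_i$.

The sum $\Delta_1+\dots+\Delta_i$ is the relative entropy of $(X_1,\dots,X_i)$ with respect to a uniform sequence of distinct points. For $i=w$ it equals $\log(1/\sigma)$. For $i=h$ it is at least $D(\theta\|\beta)$, by data processing applied to the event $\{X_1,\dots,X_h\}\in H$. Monotonicity gives $D(\theta\|\beta)\le(h/w)\log(1/\sigma)$. ∎

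Since $D(\beta/2\|\beta)\ge\beta/8$, we obtain

$$\Pr[\mu(H[R])\le\beta/2]\le e^{-\beta w/(8h)}.\tag{1}$$

Now fix $0<\beta_0<\theta<1$. The ratio $D(\theta\|\beta)/\log(1/\beta)$ is positive and continuous on $(0,\beta_0]$ and tends to $\theta$ at $0$. It is therefore at least some $c=c(\beta_0,\theta)>0$. For $\beta\le\beta_0$ and $cw/h\ge1$, it follows that

$$\Pr[\mu(H[R])\ge\theta]\le\beta\cdot\beta_0^{\,cw/h-1}.\tag{2}$$

### Spectral estimates

We use the following standard facts about the Johnson scheme (see [3, 11]). Write $(x)_i$ for the falling factorial. For $h\le u/2$, the real functions on $\binom\Omega h$, with the uniform probability measure, have an orthogonal decomposition $E_0\oplus\dots\oplus E_h$. The space $E_0$ consists of the constants.

- Averaging over the $h$-sets disjoint from a given $h$-set has eigenvalue $(-1)^i(h)_i/(u-h)_i$ on $E_i$.
- The Laplacian of the Johnson graph, in which sets sharing $h-1$ points are adjacent, has eigenvalue $i(u+1-i)$ on $E_i$.
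- Let $g\le u/2$, $x=\min(g,h)$ and $y=\max(g,h)$. Averaging over the $h$-sets comparable by inclusion with a given $g$-set maps $E_i$ into the corresponding space on $\binom\Omega g$ (to zero if $i>g$). It multiplies squared norms by
$$\frac{(x)_i(u-y)_i}{(y)_i(u-x)_i}\le(x/y)^i.\tag{3}$$

Let $\omega(H)$ be the squared norm of the projection of $1_H$ onto $E_1$. Taking $g=1$ in (3) gives

$$\omega(H)/2\le h\operatorname{Var}_v\mu_v(H)\le\omega(H)\le\mu(H).\tag{4}$$

The next lemma is an elementary weak form of the sharp-threshold principle used in [7].

**Lemma 3.** *Let $H\subseteq\binom\Omega h$ have density $\mu>0$, where $h\le u/2$.*

*(a) If $\mu_v(H)\le\delta\le1$ for all $v$, then $\omega(H)\le4\delta^{1/3}\mu$.*

*(b) Let $K$ be a positive integer with $Kh\le u/2$. If $\omega(H)\le\mu/K$, then the $Kh$-sets containing a member of $H$ have density at least $\min(1/2,K^2\mu/4)$.*

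*Proof.* (a) Put $\phi(e)=\sum_{v\in e}(\mu_v-\mu)$ and $\tau=h\operatorname{Var}_v\mu_v$. Then $\mathbb E[1_H\phi]=\tau$, $|\mu_v-\mu|\le\delta$ and $\tau\le\mu\le\delta$.

The expectation of a convex function of a sample sum is no larger without replacement than with replacement [5, Theorem 4]. Thus

$$\mathbb E\phi^4\le\delta^2\tau+3\tau^2\le4\delta\tau.$$

Hölder's inequality gives $\tau^4\le\mu^3\cdot4\delta\tau$. So $\tau\le(4\delta)^{1/3}\mu$, and (4) applies.

(b) Let $Z$ be the density of $H$ in a random $Kh$-set. Then $\mathbb EZ=\mu$, and (3) gives

$$\mathbb EZ^2\le\mu^2+\omega(H)/K+\mu/K^2\le\mu^2+2\mu/K^2.$$

Now use $\Pr[Z>0]\ge\mu^2/\mathbb EZ^2$. ∎

A family is *2-intersecting* if any two members share at least two points. Wilson [11] proved that, for $u>3(r-1)$, a 2-intersecting family of $r$-sets has at most $\binom{u-2}{r-2}$ members. Equality holds only for the family of all $r$-sets containing a fixed pair. We use his matrix to prove a robust version.

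**Lemma 4.** *Let $r\geq3$, $u\ge20r$ and $H\subseteq\binom\Omega r$. Let $W$ be a uniformly random $\lceil u/2\rceil$-subset of $\Omega$. If $H[W]$ is 2-intersecting with probability at least $1-\sigma$, then*

$$|H|\le\binom{u-2}{r-2}+\frac{u(u-1)}{r(r-1)}\,\sigma\binom ur .$$

*Proof.* Put $w=\lceil u/2\rceil$. On a ground set of size $y\in\{u,w\}$, let $A_i$ average over the $r$-sets meeting a given $r$-set in exactly $i$ points. Let $\Delta$ be the Johnson Laplacian. If $e\cap f=\emptyset$, then exactly $r^2$ neighbours of $f$ meet $e$, each in one point. Hence $A_0\Delta=r^2(A_0-A_1)$. The operator

$$Q_y=A_0+\frac{r^2}{u+r-1}(A_1-A_0)$$

therefore has the following eigenvalue on $E_i$:

$$(-1)^i\frac{(r)_i}{(y-r)_i}\left(1-\frac{i(y+1-i)}{u+r-1}\right).$$

For $i\ge1$, the last factor has absolute value at most $i$. Since $r/(w-r)\le1/9$, we get $\|Q_w\|\le1$.

For $y=u$, the eigenvalues for $i=1,2$ both equal $-\theta$, where

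$$\theta=\frac{r(r-1)}{(u-r)(u+r-1)}.$$

For $i\ge3$, their absolute values are at most $2\theta i\,19^{2-i}\le\theta$. Write $\mu=\mu(H)$ and $\mu_*=\theta/(1+\theta)=r(r-1)/(u(u-1))$. Then

$$\langle1_H,Q_u1_H\rangle\ge\mu^2-\theta(\mu-\mu^2)=(1+\theta)\mu(\mu-\mu_*).$$

Choosing $W$ and then a uniform pair of $r$-subsets of $W$ with a prescribed intersection size gives a uniform such pair in $\Omega$. Consequently

$$\langle1_H,Q_u1_H\rangle=\mathbb E_W\langle1_{H[W]},Q_w1_{H[W]}\rangle.$$

The term inside the expectation vanishes when $H[W]$ is 2-intersecting, and it is always at most $1$. So the expectation is at most $\sigma$. Hence $\mu\le\mu_*+\sigma/\mu_*$. ∎

## 3. Lemmas on paths

We use the Erdős–Gallai theorem [2]: a graph on $u$ vertices with no path of $t$ edges has at most $(t-1)u/2$ edges.

By *ends* of a hypergraph path we mean a choice of two distinct vertices, one lying only in the first edge and the other only in the last edge.

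**Lemma 5.** *Let $L,Z$ be disjoint vertex sets in a graph $\Lambda$, with $|L|=\ell\ge1$. Suppose any two vertices of $L$, not necessarily distinct, have at least $\ell$ common neighbours in $Z$. Let $x_1,y_1,\dots,x_q,y_q$ be distinct vertices outside $L\cup Z$, each with more than $\ell/2$ neighbours in $L$. Assume $q=1$ or $1\le q\le\ell/4$.*

*Then the pairs $x_iy_i$ can be completed to a cycle, and also to a path, by adding $2\ell$ edges of $\Lambda$. Each added edge has exactly one end in $L$, and all added vertices lie in $L\cup Z$.*

*Proof.* If $\ell=1$, take the triangle on $L\cup\{x_1,y_1\}$. Otherwise choose $2q$ distinct vertices $v_i,v_i'\in L$ adjacent to $x_i,y_i$ respectively. Greedily join $v_i'$ to $v_{i+1}$, with indices modulo $q$, by disjoint paths alternating between $L$ and $Z$ and together covering $L$. This gives the cycle and uses $\ell-q$ vertices of $Z$.

To get a path, replace the edge $vx_1$, where $v\in L$, by an edge from $v$ to an unused vertex of $Z$. ∎

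For the next lemma, let $\chi$ colour $\binom Wr$, where $r\ge3$, and let $Y\subseteq W$ have size at least $10r$. An edge is *anchored* if it has at least two vertices in $Y$. A *conflict* is a pair of anchored edges of different colours sharing at most one vertex.

**Lemma 6.**

*(a) If there is no rainbow $P_2$ with ends in $Y$, then all anchored edges have the same colour.*

*(b) Suppose there is no rainbow $P_3$ with ends in $Y$. For every conflict $e,f$, all $r$-subsets of $Y\setminus(e\cup f)$ have colour $\chi(e)$ or $\chi(f)$. Moreover, some colour $c_0$ occurs in every conflict.*

*(c) If there is no rainbow loose three-edge path with ends in $Y$, then any two anchored edges with distinct colours other than $c_0$ have the same intersection with $Y$.*

*Proof.* Every linear path of anchored edges has a choice of ends in $Y$. A *bridge* between two disjoint anchored edges is an $r$-subset of $Y$ meeting each in exactly one vertex. We always choose its other vertices outside all edges under consideration.

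(a) Given two anchored edges, choose an edge in $Y$ disjoint from both, and join it to each by a bridge. All five edges must have the same colour.

(b) Suppose an edge $g\subseteq Y\setminus(e\cup f)$ has a third colour.

First let $|e\cap f|=1$. Take disjoint bridges $e'$ from $e$ to $g$ and $f'$ from $f$ to $g$, both avoiding $e\cap f$. Neither $(f,e,e')$ nor $(e,e',g)$ is rainbow, so $\chi(e')=\chi(e)$. Similarly $\chi(f')=\chi(f)$. Then $(e',g,f')$ is rainbow, a contradiction.

Now let $e\cap f=\emptyset$. A bridge between them avoiding $g$ has one of their colours, say $\chi(e)$. The previous case applies to this bridge and $f$.

Any three conflicts are disjoint from some edge in $Y$, so their colour pairs have a common element. If every three members of a family of pairs have a common element, then so does the whole family. This gives $c_0$. If there are no conflicts, choose $c_0$ arbitrarily.

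(c) Let $e,f$ be two such edges. They are not a conflict, so they intersect. Suppose $(e\setminus f)\cap Y\ne\emptyset$. Let $g$ consist of one vertex of $f\setminus e$ and $r-1$ vertices of $Y\setminus(e\cup f)$.

The loose path $(e,f,g)$ has ends in $Y$, so $\chi(g)\in\{\chi(e),\chi(f)\}$. Then $g$ forms a conflict with $e$ or $f$ that does not involve $c_0$, a contradiction. By symmetry, $e\cap Y=f\cap Y$. ∎

**Corollary 7.** *Let $u\ge10r$. A colouring of $K_u^r$ has at most one colour if it has no rainbow $P_2$, and at most two if it has no rainbow member of $\mathcal P_3$.*

*If it has no rainbow $P_3$, then it has at most $\binom{u-2}{r-2}+1$ colours. In the case of equality, the edges containing some fixed pair have distinct colours, and all other edges have one further colour.*

*Proof.* Apply Lemma 6 with $Y=W$. The first two assertions follow from (a) and (c).

For the third, choose one edge of each colour other than $c_0$. By (b) these form a 2-intersecting family, so Wilson's theorem gives the bound. In the case of equality, they are all the edges containing some pair. Any other edge meets at least two of them in at most one vertex. It is therefore in a conflict with one of them and has colour $c_0$. ∎

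**Proposition 8.** *For every $0<\varepsilon<1$ there are $\delta,M,C_0>0$ with the following property. Suppose $r\ge3$, $t\ge1$, $\max(r,t)\ge M$ and $n\ge C_0rt$. Put $N=\binom{n-1}{r-1}$. Every $n$-vertex $r$-graph $H$ with at least $\varepsilon tN$ edges and maximum degree at most $\delta N$ contains $P_t$.*

*Proof.* **Large $r$.** Put $K=\lceil100/\varepsilon\rceil$ and $\mu=\mu(H)\ge\varepsilon tr/n$. Let $T$ be a random pair and $S$ a random triple. By (4), the law of total variance, (3) and Lemma 3(a),

$$
\mathbb E_T\,\omega(H(T))\le2r\operatorname{Var}_S\mu_S
\le2r\left(\frac{3\omega(H)}r+\frac{9\mu}{r^2}\right)
\le\left(24\delta^{1/3}+\frac{18}r\right)\mu .
$$

Choose $\delta$ small and $r_0\ge8/\varepsilon$ large, so that this is at most $\mu/(4K)$ for $r\ge r_0$.

Call $T$ *useful* if $\mu_T\ge\mu/4$ and $\omega(H(T))\le\mu_T/K$. The other pairs contribute at most $\mu/2$ to $\mathbb E\mu_T=\mu$. Hence there are at least $\frac\mu2\binom n2\ge tn$ useful pairs. They contain a graph path $T_1,\dots,T_t$.

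Put $h=K(r-2)$. By Lemma 3(b), the $h$-subsets of the whole vertex set that contain a member of $H(T_i)$ have density at least

$$\min(1/4,K^2\mu/32)>3th/n.$$

Lemma 1 gives disjoint such sets avoiding the $t+1$ vertices of the path. This yields $P_t$.

**Bounded $r$.** Now fix $3\le r<r_0$, and take $M\geq r_0$, so that $t\ge M$. There are finitely many such $r$, so the constants may depend on $r$. Suppose $H$ has no $P_t$.

Let $v$ be an end of a longest linear path. Every edge through $v$ contains another vertex of this path. Record the at most $rt$ pairs joining $v$ to the path, delete $v$, and repeat. Every edge of $H$ then contains one of at most $rtn$ recorded pairs.

Put $\gamma=\varepsilon/(2r^2)$. The recorded pairs with $\mu_T<\gamma$ cover at most $\gamma r^2tN=\varepsilon tN/2$ edges. So the graph of pairs with $\mu_T\ge\gamma$ has at least $\varepsilon tn/(2r)\ge\gamma tn$ edges. Its maximum degree is at most $\delta n/\gamma$.

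Let $s=\lceil6/\gamma\rceil$. For small $\delta$ and large $M$, we can greedily find $s^2t$ disjoint stars with $s$ leaves each in this graph. Indeed, the vertices already used meet at most $s^2(s+1)t\delta n/\gamma\le\gamma tn/2$ edges, which leaves at least $sn$ edges.

For an edge $T$ of a star, the set $Y_T=\{x\notin T:\mu_{T\cup\{x\}}\ge\gamma/2\}$ has size at least $\gamma n/3$. In each star these sizes sum to at least $2n$. By inclusion–exclusion, the $i$th star has two edges $T_i,T_i'$ with $|Y_{T_i}\cap Y_{T_i'}|\ge2n/s^2$. At least $n/s^2$ vertices of this intersection lie outside all the stars.

Join the index $i$ to those vertices. The resulting bipartite graph has at most $n$ vertices and at least $tn$ edges, so it has a path with $t$ edges. Replace each edge $ix$ of this path by $T_i\cup\{x\}$ or $T_i'\cup\{x\}$, using different pairs for the two edges at $i$.

We obtain a 3-uniform linear path whose triples $S$ all satisfy $\mu_S\ge\gamma/2$. If $r=3$, it lies in $H$. Otherwise Lemma 1 extends it to a $P_t$ in $H$. ∎

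## 4. Proof of the theorem

Every vertex lies in at most two edges of a copy of $F$. So at least $k-2a$ of its edges avoid any given $a$-set. This is two edges for even $k$ and three for odd $k$. In a linear path or cycle, at most one edge contains any given pair. It follows that standard colourings have no rainbow $F$.

For the converse, choose absolute constants, from right to left, with

$$1/C\ll\lambda\ll\delta,\,1/M\ll\varepsilon\ll\eta\ll1,$$

where $\delta$ and $M$ satisfy Proposition 8 for $\varepsilon$. Let $|V|=n\ge Crk$, and put $N=\binom{n-1}{r-1}$ and $p=r/n$. We have $k\le5a$, $kp\le1/C$ and, by a union bound,

$$\binom{n-i}{r-1}\ge(1-1/C)N\qquad(1\le i\le k).\tag{5}$$

Let $\chi$ colour $\binom Vr$ with at least $\binom nr-\binom{n-a}r+b$ colours and no rainbow $F$. We must show that $\chi$ is standard.

Let $G$ consist of one edge of each colour. By (5), $|G|\ge(1-1/C)aN$. Write $\mu_T=\mu_T(G)$, and let $\Gamma$ be the graph of pairs $T$ with $\mu_T\ge\lambda$.

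### Step 1. Two forbidden paths

*The hypergraph $G$ contains no $P_{2k-2}$.* This is immediate when $F$ is a path family. For cycles, split a $P_{2k-2}$ into two halves of $k-1$ edges. Take an edge consisting of the two ends, the vertex common to the halves, and $r-3$ new vertices. It closes each half to a $C_k$, and its colour is absent from one half. This gives a rainbow $C_k$.

*The graph $\Gamma$ contains no path with $k-1$ edges.* Otherwise add one pair $T_0$ to obtain a graph path or cycle with $k$ edges, as appropriate for $F$. By Lemma 1, choose disjoint $(r-2)$-sets outside this graph: an arbitrary one for $T_0$, and two members of $G(T)$ for each other pair $T$. For each such $T$, one of the two resulting edges has a colour different from that of the edge through $T_0$. This gives a rainbow $F$.

### Step 2. Vertices of nearly full degree

Put $J=\{v:\mu_v>\delta\}$. We first show that

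$$\sum_{v\in J}\mu_v\ge(1-11\varepsilon)a.\tag{6}$$

If $\max(r,2k-2)\ge M$, then Proposition 8 and Step 1 show that fewer than $2\varepsilon kN\le10\varepsilon aN$ edges of $G$ avoid $J$. This gives (6).

For the finitely many remaining pairs $(r,k)$, we use the stability theorem of Kostochka, Mubayi and Verstraëte [8], also stated in [4, Theorem 2.5]:

> Fix $r\ge3$ and $t\ge4$, and put $c=\lfloor(t-1)/2\rfloor$. If an $n$-vertex $r$-graph with $(c+o(1))\binom n{r-1}$ edges is $P_t$-free or $C_t$-free, then some $c$ vertices meet all but $o(n^{r-1})$ of its edges.

For even $k$, apply this with $t=k$ to a subgraph of $G$ with $(a+o(1))N$ edges.

For odd $k$, we first use a reduction from [10]. Suppose $G$ contains more than $2rkn$ edge-disjoint copies of $P_{k-1}$. Then $2rk+1$ of them, say $Q_i$, have a common end $x$. Let $y_i$ be their other ends. Each path has fewer than $rk$ vertices. So, for some $i\ne i'$, either $y_i=y_{i'}$, or both $y_i\notin V(Q_{i'})$ and $y_{i'}\notin V(Q_i)$.

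An edge consisting of $\{x,y_i,y_{i'}\}$ and new vertices closes both paths to cycles. An edge consisting of $x$ and new vertices extends both paths. The colour of the added edge is absent from one of the paths, so we get a rainbow $F$. Thus deleting $O(n)$ edges makes $G$ free of $P_{k-1}$, and we can apply stability as above with $t=k-1$.

In both cases, since $n\geq C$ is large, some $a$ vertices meet at least $(1-\varepsilon)aN$ edges of $G$. Those outside $J$ account for at most $\delta aN$ edges. This proves (6).

Next let $q_v=\deg_\Gamma(v)/(n-1)$. Choose a random $r$-set $e\ni v$ and two random distinct vertices $x,y\in e\setminus\{v\}$. The probability that $e\in G$ and $vx\notin\Gamma$ is at most $\lambda$, and likewise for $y$. Hence

$$\mu_v\le q_v^2+2\lambda.\tag{7}$$

In particular, $q_v\ge\delta$ for $v\in J$. Since $\Gamma$ has fewer than $kn$ edges, $|J|\le3k/\delta$.

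There are at most $an+(a+1)|J|$ edges of $\Gamma$ between $J$ and $V\setminus J$. Otherwise, deleting vertices of small degree leaves a nonempty bipartite graph with degrees at least $a+2$ in $J$ and at least $a+1$ outside $J$. Starting outside $J$, we could then greedily build a path with $2a+2\ge k-1$ edges. Therefore

$$\sum_{v\in J}q_v\le\frac{an+(a+1)|J|+|J|^2}{n-1}\le(1+\varepsilon)a.$$

By (7), $q_v\ge(1-\varepsilon)\sqrt{\mu_v}$ on $J$. Together with (6), this gives

$$\sum_{v\in J}(\sqrt{\mu_v}-\mu_v)\le14\varepsilon a.$$

Define

$$L=\{v:\mu_v\ge1-\eta\},\qquad\ell=|L|.$$

For $v\notin L$ we have $\sqrt{\mu_v}-\mu_v\ge\eta\mu_v/2$. Thus $\sum_{J\setminus L}\mu_v\le28\varepsilon a/\eta$, and (6) gives $\ell\ge(1-\eta)a>0$.

By (7), any two vertices of $L$ have at least $n/2$ common neighbours in $\Gamma$. So $\ell\le a$, since $a+1$ such vertices would give a path with $2a+2$ edges. Put

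$$d=a-\ell,\qquad j=k-2\ell\in\{2d+2,\,2d+3\}.$$

Then $k\le6\ell$ and $0\le d\le\eta a$. In particular,

$$j\le5d\le\ell/4\qquad\text{if }d\ge1.\tag{8}$$

### Step 3. Completing paths through $L$

Put $V'=V\setminus L$, $n'=n-\ell$ and $N'=\binom{n'}{r-1}$. Let $m$ be the number of $r$-sets that meet $L$ and are not in $G$. For $v\in L$, let

$$\overline G_v=\Big\{S\in\binom{V'}{r-1}:S\cup\{v\}\notin G\Big\}.$$

Put $\beta_v=\mu(\overline G_v)$ and $\beta_{vx}=\mu_x(\overline G_v)$. Then $\beta_v\le2\eta$ and $\sum_v\beta_v\le m/N'$. Also, $\beta_v$ is the average of $\beta_{vx}$ over $x\in V'$.

Call $R\subseteq V'$ a *reservoir* if $|R|\ge n/3$ and every $\overline G_v$ has density at most $0.1$ in $R$. For any $R\subseteq V'$, call $x\in V'\setminus R$ *attached to $R$* if, for more than $\ell/2$ vertices $v\in L$, the link $\overline G_v(x)$ has density at most $0.95$ in $R$.

**Claim.** *Let $R$ be a reservoir, and let $q=1$ or $1\le q\le\ell/4$. There is no rainbow union of $q$ vertex-disjoint linear paths in $V'\setminus R$ with $j$ edges in total and all ends attached to $R$. If $F$ is a loose family, the same holds for loose paths.*

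*Proof.* Suppose there are such paths. Join $v\in L$ to $x\in V'$ in a graph $\Lambda$ if at least a $1/20$ fraction of the sets $S\in\binom R{r-2}$ satisfy $S\cup\{v,x\}\in G$.

Each attached vertex has more than $\ell/2$ neighbours in $L$. For each $v\in L$, Markov's inequality gives $\mu_x(\overline G_v[R])\le1/2$ for at least $4/5$ of the vertices $x\in R$. All these are neighbours of $v$.

Apply Lemma 5 to the ends of the paths, with $Z=R$, choosing a path or a cycle according to $F$. It gives $2\ell$ edges of $\Lambda$ using at most $\ell$ vertices of $R$.

For each of these edges, discard the at most $j$ sets $S$ that would repeat a colour on the given paths. A family of density at least $1/25$ remains. Lemma 1 gives disjoint representatives avoiding the used vertices of $R$. We obtain a rainbow $F$ with $2\ell+j=k$ edges. ∎

### Step 4. Removing edges with many bad vertices

Call $x\in V'$ *bad* if $\beta_{vx}>0.9$ for at least $\ell/2$ vertices $v\in L$, and *good* otherwise. Let $X$ be the set of bad vertices, and put $\xi=|X|/n'$. Averaging gives $0.45\,\xi\ell\le\sum_v\beta_v$. Hence

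$$\xi\le5\eta,\qquad k\xi N'\le18m.\tag{9}$$

Let $H$ consist of the edges of $G[V']$ with at least $r/2$ good vertices. We show that $|G[V']\setminus H|\le3m/4$.

First, any subfamily $G_1\subseteq G$ satisfies $|G_1|\le2rk|\partial G_1|$, where $\partial G_1$ is the family of $(r-1)$-subsets of its edges. Otherwise, repeated deletion leaves a nonempty family in which every such subset lies in more than $2rk$ edges. In that family we can extend any linear path with fewer than $2k-2$ edges. To find the next edge, start from the last one, keep an end, and replace the other vertices one at a time by new vertices. This contradicts Step 1.

Put $s=\max(3,\lfloor r/2\rfloor+1)$, so that $s-2\ge r/5$. At most $2^r\xi^{s-1}N'$ of the $(r-1)$-subsets of $V'$ have at least $s-1$ bad vertices. By (9), the number of edges of $G[V']$ with at least $s$ bad vertices is therefore at most

$$2rk\,2^r\xi^{s-1}N'\le18(4\xi^{1/5})^rm\le m/12.$$

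This suffices for $r\ge4$.

For $r=3$, we must also count the edges with exactly two bad vertices. We use an extension argument similar to [9, Claim 4.7]. Call a pair in $X$ *rich* if it forms an edge of $G$ with at least $j+2$ good vertices.

Suppose the rich pairs contain a path with $j-1$ edges. Add a triple consisting of its last vertex and two good vertices. Then greedily extend the rich pairs to edges of $G$ using new good vertices, avoiding the colour of this triple. This gives a rainbow $P_j$ with good ends. It has at most $3k$ vertices, so its complement in $V'$ is a reservoir to which both ends are attached. This contradicts the Claim.

Thus there are at most $(j-2)|X|/2$ rich pairs. Put $\ell'=\lceil\ell/2\rceil$. We have $j-2\le\ell'$, by (8) if $d\ge1$ and because $j\le3$ if $d=0$. So the number of edges with exactly two bad vertices is at most

$$\ell'|X|n'/2+(j+1)|X|^2/2\le0.51\,\ell'|X|n'.$$

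On the other hand, for each $x\in X$ there are at least $\ell'$ vertices $v\in L$ such that $vxy\notin G$ for at least $0.9(n'-1)-|X|\ge0.8n'$ good vertices $y$. Hence $m\ge0.8\,\ell'|X|n'$, and the preceding count is at most $2m/3$.

This proves $|G[V']\setminus H|\le3m/4$ for all $r$. Since

$$|G[V']|\ge\binom{n'}r-\binom{n-a}r+b+m,$$

it follows from (5) that

$$|H|\ge(1-1/C)dN+b+m/4.\tag{10}$$

### Step 5. A random reservoir

Let $R$ be a uniformly random $\lfloor n'/2\rfloor$-subset of $V'$, and put $W=V'\setminus R$. Call $R$ *fine* if it is a reservoir and fewer than $r/6$ good vertices of $W$ fail to be attached to it. Let $\sigma$ be the probability that $R$ is not fine.

We apply (2) with $(\beta_0,\theta)=(0.05,0.1)$ and $(0.9,0.95)$. In both applications $w/h\ge1/(3p)$, so the bound in (2) is at most $p^6\beta$ when $C$ is large.

Thus $R$ fails to be a reservoir with probability at most $p^6\sum_v\beta_v$. A good vertex $x$ satisfies $\beta_{vx}\le0.9$ for more than half of the vertices $v\in L$. Conditional on $x\in W$, it therefore fails to be attached with probability at most $p^6\sum_v\beta_{vx}$. Summing over $x$ and using Markov's inequality gives

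$$\sigma\le(1+6n'/r)\,p^6\sum_v\beta_v\le p^4\sum_v\beta_v.$$

Since $\sum_v\beta_v\le\min(k,m/N')$ and $\binom{n'}r\le N/p$, we obtain

$$\sigma\le p^3,\qquad\sigma\binom{n'}r\le2p^3m.\tag{11}$$

For fine $R$, let $Y\subseteq W$ be the set of attached vertices. Every edge of $H[W]$ has more than $r/2-r/6\ge1$ vertices in $Y$. Hence

$$|W\setminus Y|\le6\eta n',\qquad|e\cap Y|\ge2\quad\text{for all }e\in H[W].\tag{12}$$

### Step 6. The set $L$ has exactly $a$ vertices

Suppose $d\ge1$. Let $J'$ be the set of vertices of degree greater than $\delta N$ in $H$. Let $H_0\subseteq\binom{V'}r$ consist of the edges of $H$ avoiding $J'$.

Suppose first that $|H_0|\ge\varepsilon dN$. Then $\mu(H_0)\ge\varepsilon dp$, and $\mu_v(H_0)\le2\delta$ for all $v$. Put $K=\lceil4000/\varepsilon\rceil$ and $h=Kr$. By both parts of Lemma 3 and by (8), the $h$-subsets of $V'$ containing an edge of $H_0$ have density at least

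$$\min(1/2,K^2\varepsilon dp/4)\ge100jh/n'.$$

By (1), with probability greater than $1/2$ their density in $W$ exceeds $jh/|W|$. By (11), this happens for some fine $R$. Lemma 1 then gives $j$ disjoint edges in $H[W]$. By (8) and (12), these contradict the Claim with $q=j$.

So $|H_0|<\varepsilon dN$. By (10), at least $(1-2\varepsilon)dN$ edges of $H$ meet $J'$. Every vertex outside $L$ has degree less than $(1-\eta)N$, so $|J'|\ge d+1$.

Let $z\in J'$. Every edge of $H$ through $z$ has at least $\lceil r/2\rceil-1\ge(r-1)/3$ good vertices other than $z$. Therefore

$$\sum_{x\ne z,\ x\text{ good}}\mu_{zx}\ge\delta(n-1)/3.$$

So $z$ has at least $(\delta/3-\lambda)(n-1)\ge10k$ good neighbours in $\Gamma$. We can thus choose $d+1$ disjoint paths $x_iz_iy_i$ in $\Gamma[V']$ with good ends.

If $\beta_{vx}\le0.9$, then $\mu_{vx}\ge0.05$. Hence every good vertex has more than $\ell/2$ neighbours in $L$ in the graph $\Gamma$. Apply Lemma 5 to the pairs $x_iy_i$, with $Z$ equal to $V'$ minus the chosen paths. Then replace each pair by its path $x_iz_iy_i$. This gives a path in $\Gamma$ with $2\ell+2(d+1)\ge k-1$ edges, contrary to Step 1.

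Hence $d=0$ and $n'=n-a$. Also $j=2$ for even $k$, and $j=3$ for odd $k$.

### Step 7. The exact count

Put $B=\binom{n'}{r-2}$. We use the elementary estimate

$$\binom wi\ge5^{-r}\binom{n'}i\qquad(w\ge n'/4,\ i\le r).\tag{13}$$

**Case 1: $m\ge5^{-r}B/10$.** We derive a contradiction to (10).

Let $E=(6\eta)^{r-2}B$. Since $B\ge(n'/r)^{r-2}$, we have $E\ge1$. Since $r-2\ge r/3$ and $\eta$ is small,

$$2\cdot5^rE\le20\cdot25^r(6\eta)^{r/3}m\le m/10.\tag{14}$$

For fine $R$, the Claim with $q=1$ lets us apply Lemma 6 to $Y\subseteq W$. The edges of $H[W]$ have distinct colours, and they are anchored by (12).

*Suppose $k$ is even, or $F$ is a loose family.* For even $k$, Lemma 6(a) gives $|H[W]|\le1$. In the odd loose case, Lemma 6(c) shows that all but at most one of the edges of $H[W]$ have the same intersection with $Y$. These edges are determined by subsets of $W\setminus Y$ of one fixed size, which is at most $r-2$. In either case, for fine $R$,

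$$|H[W]|\le1+\binom{\lfloor6\eta n'\rfloor}{r-2}\le2E.$$

Now $\mu(H)=\mathbb E\,\mu(H[W])$. By (11), (13) and (14),

$$|H|\le\sigma\binom{n'}r+2\cdot5^rE\le2p^3m+m/10<m/4,$$

contrary to (10).

*Suppose $k$ is odd and $F$ is linear.* Call a colour *popular* if it occurs on at least $\frac12\,5^{-r}\binom{n'}r$ of the $r$-subsets of $V'$. There are at most $2\cdot5^r\le m/10$ popular colours. Delete their edges from $H$ to obtain $H^*$.

For fine $R$ we have $|Y|-2r\ge n'/4$. By Lemma 6(b) and (13), every conflict involves a popular colour. So $H^*[W]$ is 2-intersecting. Lemma 4 and (11) give

$$|H|\le\binom{n'-2}{r-2}+\frac2{p^2}\cdot2p^3m+\frac m{10}<b+\frac m4,$$

again contrary to (10).

**Case 2: $m<5^{-r}B/10$.** For every $R\subseteq V'$ of size $\lfloor n'/2\rfloor$, (13) gives

$$\binom{|R|}{r-1}\ge\binom{|R|}{r-2}>10m.$$

Thus every such $R$ is a reservoir, and every vertex of $V'\setminus R$ is attached to it. Any path with $j\le3$ edges avoids some such $R$. By the Claim, $V'$ contains no rainbow linear path with $j$ edges. If $F$ is a loose family, it contains no rainbow loose path with $j$ edges either.

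By Corollary 7, at most $b$ colours occur on $\binom{V'}r$. Exactly $\binom nr-\binom{n-a}r$ edges meet $L$, while $\chi$ has at least $\binom nr-\binom{n-a}r+b$ colours. Hence every edge meeting $L$ has a colour used nowhere else, and exactly $b$ colours occur on $\binom{V'}r$. Together with the equality statement in Corollary 7, this shows that $\chi$ is standard. ∎
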